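\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{paralist}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subparagraph}[runin]{\normalfont\bfseries}{}{0pt}{}[.]
\titlespacing*{\subparagraph}{\parindent}{0.5\topsep}{1em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\vec}[1]{\boldsymbol{\mathbf{#1}}}

\title{Computing all Wardrop Equilibria\\ in Almost-Linear Time per Breakpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes exact Wardrop equilibria of a single-commodity network for all demands in almost-linear time per breakpoint. If the network has $m$ edges, the input numbers have $L$ bits, and the equilibrium at the $i$-th breakpoint can be written with $B_i$-bit integers over a common denominator, then the algorithm reads the input and performs $\sum_i (m(L+B_i))^{1+o(1)}$ bit operations. In the worst case this matches the length of the output up to the $o(1)$ in the exponent. The costs are arbitrary non-decreasing piecewise linear functions, which may have jumps, capacities and constant parts. No non-degeneracy assumption is made, and the number of linear pieces is the least possible. The earlier algorithm of Klimm and Warode needs a quadratic number of operations on exact rationals per breakpoint and a convex program at every degenerate point. Our main tool is a recursion on the precision that solves quadratic flow problems and minimum ratio problems in time almost linear in the number of edges times the number of digits.
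\end{abstract}

\section{Introduction}

In Wardrop's model of road traffic~\cite{wardrop}, the travel time on an edge grows with its flow, and every traveler takes a fastest route. The demand is rarely known in advance, and the equilibrium flow on an edge need not be monotone in it. One would therefore like to know a whole curve $\lambda\mapsto\vec x(\lambda)$ of equilibria, where $\lambda$ scales the demand. For piecewise linear costs, this curve can be chosen piecewise linear. It may have exponentially many pieces~\cite{kw19,zadeh}, so the quantity of interest is the time spent per piece.

Klimm and Warode~\cite{kw19,kw22} gave an output-polynomial algorithm for this problem. On a single-commodity network with $n$ vertices, it traces a curve with $K$ breakpoints in $\bigO(n^{2.4}+n^2K)$ arithmetic operations, provided that no two edges reach a kink of their cost functions at the same time. At a degenerate point, where this fails, they use either a lexicographic pivot rule without a polynomial bound or the ellipsoid method. In this paper we ask whether the curve can be computed about as fast as it can be written down, however degenerate the instance is.

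\subparagraph{Our results}
We answer this question affirmatively for a single commodity. Let the network have $m$ edges, let the input numbers have at most $L$ bits, and let $B_i$ be the number of bits needed per entry to write the $i$-th breakpoint and an equilibrium for it over a common denominator. After reading the input, our algorithm computes the exact curve deterministically with
\[
\sum_{i=0}^{K}\bigl(m\,(L+B_i)\bigr)^{1+o(1)}
\]
bit operations (Theorem~\ref{thm:main}). Edges may be directed or undirected, there may be several sources and sinks, and the costs may have jumps, capacities and constant parts. Nothing is assumed about degeneracy or about the magnitude of the numbers. When equilibria are not unique, the algorithm finds a curve with the least possible number of pieces. The bound is optimal up to the $o(1)$ in the exponent, since there are networks for which the flows at every breakpoint occupy $\Omega(m(L+B_i))$ bits even in lowest terms.

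The algorithm does not pivot. It finds the direction of the next piece from a linear and a quadratic flow problem, and the length of the piece from a minimum ratio cut and a minimum ratio cycle problem. The almost-linear time flow algorithms~\cite{bck,ckl} do not solve these problems fast enough. They work with polylogarithmically many digits, whereas $B_i$ can be of order $mL$. Even for linear costs their bound $m^{1+o(1)}\log U\log C$, where $U$ and $C$ bound the capacities and costs, is quadratic in the number of digits.

We remove this loss by a recursion on the precision. To gain $p$ further digits, we group the edges by the scale at which they matter and solve one subproblem with $\bigO(p)$-bit numbers for each scale. Every edge occurs in only a constant number of these subproblems. As a by-product, minimum cost flows and minimum ratio cycles with $P$-bit data can be computed exactly in time $(mP)^{1+o(1)}$. To our knowledge, these bounds are new as well.

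Our result has three limits. It counts bit operations and is not a strongly polynomial bound, so it does not replace the bound of~\cite{kw19} when arithmetic on long numbers has unit cost. It charges $m$ numbers of equal length for every breakpoint, although some instances admit shorter descriptions. Finally, it does not cover general multi-commodity networks.

\subparagraph{Further related work}
The algorithm of Klimm and Warode extends Katzenelson's method for resistor networks~\cite{katzenelson}. We take from~\cite{kw19} the idea of obtaining the direction from a quadratic program. Ahuja et al.~\cite{abg} treated piecewise constant costs, and Joachims et al.~\cite{jkw} approximated the curve for non-linear costs. V\'egh~\cite{vegh} solved quadratic flow problems exactly in $\bigO(m^4\log m)$ arithmetic operations. Cui et al.~\cite{clm} recently obtained a strongly polynomial algorithm for several commodities as well. These algorithms can replace the ellipsoid method at a degenerate point, but they are far from linear time. For strongly polynomial algorithms for minimum ratio cycles, see~\cite{bhk,megiddo}.

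Our recursion combines several known ideas. These are bit scaling~\cite{gabow}, the contraction and deletion of edges according to scale~\cite{orlin,tardos}, approximate subgradients as certificates of near-optimality~\cite{rockafellar}, the exchange argument for separable convex functions~\cite{hs}, iterative refinement~\cite{akps,cy}, and the recovery of exact solutions from approximations~\cite{dixon}. Recursing on the leading digits is familiar from the fast computation of continued fractions~\cite{schoenhage}.

\subparagraph{Organization of the paper}
We fix notation and define the breakpoints in \S~\ref{sec:prelim}. The algorithm and the main theorem are in \S~\ref{sec:basic}. The two subroutines are developed in \S~\ref{sec:quadratic} and \S~\ref{sec:ratio}, and \S~\ref{sec:multi} comments on several commodities. Appendix~\ref{app:large} contains the networks with large output.

\section{Preliminaries}\label{sec:prelim}

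Let $G=(V,E)$ be a graph with $m$ oriented edges and no isolated vertices. Loops and parallel edges are allowed. The column of an edge in the incidence matrix $\vec\Gamma$ is the unit vector of its head minus that of its tail. A \emph{circulation} is a vector $\vec z$ with $\vec\Gamma\vec z=\vec 0$, and a \emph{tension} is a vector $\vec\Gamma^\top\vec\pi$ of potential differences. The two spaces are orthogonal complements.

Let $W$ be either space. A \emph{circuit} of $W$ is a non-zero vector of $W$ with minimal support and entries in $\{0,\pm1\}$, that is, a signed cycle or a signed minimal cut. We use two standard facts~\cite{rockafellar}. First, every $\vec z\in W$ has a \emph{conformal decomposition}: it is a positive combination of at most $m$ circuits that agree in sign with $\vec z$ on their supports. Second, a solvable system $\underline{\vec z}\le\vec z\le\overline{\vec z}$, $\vec z\in W$ with integer bounds has an integer solution. Logarithms are binary, and powers of two may have negative exponents.

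\subparagraph{Wardrop equilibria}
Every edge has a non-decreasing cost function $l_e$. It is finite and piecewise linear on a closed interval of positive length that contains $0$, and it equals $-\infty$ to the left and $+\infty$ to the right of this interval. The infinite values model directed edges and capacities. We write $l_e^-$ and $l_e^+$ for the left and right limits and assume $l_e^-(0)\le 0\le l_e^+(0)$. A \emph{segment} is a maximal closed interval of positive length on whose interior $l_e$ is finite and affine. Its finite endpoints are \emph{kinks}, and it is \emph{flat} if its slope is zero.

The demand is $\lambda\vec y$ for a fixed vector $\vec y\in\Z^V$ with sum zero. For one source $s$ and one sink $t$, the only non-zero entries are $y_s=-1$ and $y_t=1$. We call numbers $x_e$ and $v_e$ \emph{compatible} if $l_e^-(x_e)\le v_e\le l_e^+(x_e)$. A flow $\vec x$ with $\vec\Gamma\vec x=\lambda\vec y$ is an \emph{equilibrium} for $\lambda$ if some tension $\vec v$ is compatible with it on every edge. Such a tension is a \emph{certificate}. This is the description of Wardrop and user equilibria by potentials in~\cite[\S\,2, \S\,4]{kw19}, and we take it as the definition.

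The equilibria are the minimizers of the convex function $\Phi(\vec x)=\sum_e\int_0^{x_e}l_e$ subject to $\vec\Gamma\vec x=\lambda\vec y$. They exist whenever some such flow has a finite value~\cite{rockafellar}. This is the case for all finite $\lambda$ in an interval $[0,\lambda_{\max}]$, where $\lambda_{\max}\le\infty$.

Let $\vec x,\vec x'$ be equilibria for the same $\lambda$ with certificates $\vec v,\vec v'$. Then $\sum_e(x_e-x'_e)(v_e-v'_e)=0$ by orthogonality. Every term is non-negative by monotonicity, so every term vanishes. Consequently, \emph{a certificate of one equilibrium is a certificate of all equilibria for the same demand, and if $x_e\ne x_e'$, then both numbers lie in a common flat segment.}

A \emph{piece} is an affine map $\lambda\mapsto\vec x(\lambda)$ on an interval of positive length such that $\vec x(\lambda)$ is an equilibrium for $\lambda$ and each function $x_e$ takes its values in a single segment of $l_e$. As in~\cite{kw19}, a new piece thus begins when an edge crosses a kink. The next lemma shows that the breakpoints do not depend on the choice of equilibria.

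\begin{lemma}\label{lem:breakpoints}
There are \emph{breakpoints} $0=\lambda_0<\dots<\lambda_K=\lambda_{\max}$ such that a compact interval of positive length is the domain of a piece if and only if it is contained in some $[\lambda_{i-1},\lambda_i]$.
\end{lemma}
\begin{proof}
The compatible pairs of an edge form a polygonal curve. Choose one closed straight part of this curve for every edge. The triples $(\lambda,\vec x,\vec v)$ of a demand, an equilibrium and a certificate that lie on the chosen parts form a polyhedron. Its projection to $\lambda$ is a closed interval, and every compact subinterval of positive length is the domain of a piece. Finitely many such intervals cover all feasible demands. Hence only finitely many demands are interior to no domain of a piece. We take these as the breakpoints, together with $\lambda_{\max}$. By compactness, it remains to show that overlapping domains can be merged.

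Let $\vec x$ and $\vec x'$ be pieces on $[\alpha,\beta]$ and $[\alpha',\beta']$, where $\alpha\le\alpha'<\beta\le\beta'$. Let $F$ be the set of edges for which $x_e$ and $x'_e$ are different affine functions. For $e\in F$, some flat segment $I_e$ contains both $x_e(\lambda)$ and $x'_e(\lambda)$ for infinitely many $\lambda$, so it contains the ranges of both functions. Let $k_e$ be the cost on $I_e$. The affine functions $\sum_{e\in F}k_ex_e(\lambda)$ and $\sum_{e\in F}k_ex'_e(\lambda)$ are identical, since $\Phi(\vec x(\lambda))=\Phi(\vec x'(\lambda))$ on $[\alpha',\beta]$.

Let $\vec z$ be the affine map with $\vec z(\alpha)=\vec x(\alpha)$ and $\vec z(\beta')=\vec x'(\beta')$. It satisfies the demands, agrees with $\vec x$ and $\vec x'$ outside $F$, and stays in $I_e$ for $e\in F$. The function $\sum_{e\in F}k_ez_e(\lambda)$ equals the affine function above at $\alpha$ and $\beta'$, hence everywhere. So $\Phi(\vec z(\lambda))$ is minimal throughout, and $\vec z$ is a piece on $[\alpha,\beta']$.
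\end{proof}

\subparagraph{Problem Statement and Variants}
We assume that all slopes, offsets and kinks and all entries of $\vec y$ are integers with at most $L$ bits. Rational data with a common denominator can be brought into this form by scaling.
\begin{framed}
\noindent\textsc{Parametrized Wardrop Equilibria}\\
\begin{tabular}{@{}ll}
\textsc{Given:} & graph $G$, costs $l_e$ as sorted lists of segments, demand vector $\vec y$;\\
\textsc{Find:} & a continuous curve on $[0,\lambda_{\max}]$ that consists of finitely many pieces.
\end{tabular}
\end{framed}
\noindent The curve is given by its values at the ends of the pieces and, if $\lambda_{\max}=\infty$, by its last slope. By Lemma~\ref{lem:breakpoints}, every such curve starts a new piece at each of $\lambda_0,\dots,\lambda_{K-1}$. System optimal flows for convex piecewise linear travel times are a special case, since they are the equilibria for the marginal costs.

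The \emph{size} of a rational vector is the least $B$ such that its entries can be written as integers over a common denominator, with all these integers smaller than $2^B$ in absolute value. For finite $\lambda_i$, let $B_i$ be the least size of $(\lambda_i,\vec x)$ over all rational equilibria $\vec x$ for $\lambda_i$. If $\lambda_K=\infty$, let $B_K$ be the least size of the slope of a piece on $[\lambda_{K-1},\infty)$.

\subparagraph{Model of computation}
Time means bit operations on a random access machine. Products, quotients, greatest common divisors and continued fractions of $P$-bit numbers take time $P^{1+o(1)}$~\cite{schoenhage}. We rely on one flow algorithm.

\begin{theorem}[{van den Brand et al.~\cite[Theorem 1.1]{bck}}]\label{thm:blackbox}
A minimum cost flow in a graph with $m$ edges, integer demands and capacities of absolute value at most $U$, and integer costs of absolute value at most $C$ can be computed deterministically in time $m^{1+o(1)}\log U\log C$.
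\end{theorem}

We only use that $P$-bit data can be handled with $m^{1+o(1)}P^{\bigO(1)}$ bit operations. For feasibility problems, bit scaling makes the dependence on $P$ linear.

\begin{lemma}\label{lem:feasible}
Let $W$ be the space of circulations or of tensions, and let the entries of $\underline{\vec z},\overline{\vec z}$ be infinite or integers with at most $P$ bits. In time $(mP)^{1+o(1)}$ one can find an integer $\vec z\in W$ with $\underline{\vec z}\le\vec z\le\overline{\vec z}$ and $\bigO(P+\log m)$ bits per entry, or decide that the system has no solution.
\end{lemma}
\begin{proof}
We may assume $\underline{\vec z}\le\overline{\vec z}$. Let system $k$ have the bounds $\lfloor\underline{\vec z}/2^k\rfloor$ and $\lceil\overline{\vec z}/2^k\rceil$. If system $0$ is solvable, then so are all the others, and $\vec 0$ solves system $P$.

If $\vec z$ is an integer solution of system $k+1$, then $2\vec z$ violates the bounds of system $k$ by at most~$1$. Suppose that $\vec z^*$ solves system $k$. In a conformal decomposition of $\vec z^*-2\vec z$, replace every coefficient larger than $1$ by $1$. The resulting vector $\vec c$ satisfies $\|\vec c\|_\infty\le m$, and $2\vec z+\vec c$ solves system $k$. So it suffices to search for an integer correction with entries in $[-m,m]$. This is a flow problem or a shortest path problem with $\bigO(\log m)$-bit data, and Theorem~\ref{thm:blackbox} solves both.

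If $z_e$ has distance $d\ge m+1$ from one of its bounds, the next distance is at least $2d-1-m\ge d$. Such a bound can be dropped for good, so only distances with $\bigO(\log m)$ bits are stored. At the end we add up the corrections with the weights $2^k$.
\end{proof}

The lemma also applies to flows with integer demands, which become circulations after adding a root vertex with fixed flows on its edges.

\section{The Basic Algorithm}\label{sec:basic}

The algorithm moves from one breakpoint to the next. It uses the following two theorems, which we prove in \S~\ref{sec:quadratic} and \S~\ref{sec:ratio}.

\begin{theorem}\label{thm:exact}
Let $\vec a\ge\vec 0$, $\vec c$ and $\vec y$ be integer vectors with at most $P$ bits per entry, and suppose that no directed cycle has negative cost with respect to $\vec c$. Consider
\begin{equation}\label{eq:qp}
\min\ \sum_e\bigl(\tfrac12a_ef_e^2+c_ef_e\bigr)\qquad\text{s.t.}\qquad\vec\Gamma\vec f=\vec y,\quad\vec f\ge\vec 0 .
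\end{equation}
Infeasibility can be detected in time $(mP)^{1+o(1)}$. Otherwise, all optimal solutions agree on the edges with $a_e>0$; let $B$ be the size of this common part. In time $(m(P+B))^{1+o(1)}$ one can compute an optimal $\vec f$ and potentials whose tension satisfies $v_e\le a_ef_e+c_e$, with equality if $f_e>0$. Both have size $\bigO(P+B+\log m)$.
\end{theorem}

\begin{theorem}\label{thm:ratio}
Let $W$ be the space of circulations or of tensions. Let every entry of $\underline{\vec z}(\theta)$ and $\overline{\vec z}(\theta)$ be infinite or an affine function of $\theta$ with integer coefficients of at most $P$ bits. If the system $\underline{\vec z}(\theta)\le\vec z\le\overline{\vec z}(\theta)$, $\vec z\in W$ is solvable for $\theta=0$, then the supremum of the $\theta$ for which it is solvable can be computed in time $(mP)^{1+o(1)}$. It is infinite or has size $\bigO(P+\log m)$.
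\end{theorem}

We apply both theorems to rational data after multiplying by a common denominator.

\subparagraph{Initialization}
We start with $\lambda=0$ and the equilibrium $\vec x=\vec 0$.

\subparagraph{Main Loop}
Let $\vec x$ be an equilibrium for a breakpoint $\lambda$. The \emph{residual network} has a forward arc for each edge with $l_e^+(x_e)<\infty$. Its cost $c$ is $l_e^+(x_e)$, and its slope $a$ is the slope of $l_e$ to the right of $x_e$. Similarly, there is a backward arc with cost $-l_e^-(x_e)$ and the slope to the left of $x_e$ if $l_e^-(x_e)>-\infty$. Since $\vec x$ has a certificate, no directed cycle has negative cost. We solve two instances of~\eqref{eq:qp}.
\begin{compactenum}
\item Solve~\eqref{eq:qp} in the residual network with all slopes set to zero. If it is infeasible, then no larger demand can be routed, and we stop. Otherwise the potentials give a certificate $\vec v$ of $\vec x$. An arc is \emph{tight} if its potential difference equals its cost.
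\item Solve~\eqref{eq:qp} on the tight arcs with their slopes and with all costs set to zero. This is feasible, because the solution of the first program uses only tight arcs. Let $\Delta\vec v$ be the tension of the resulting potentials, and let $\Delta x_e$ be the flow on the forward arc of $e$ minus the flow on its backward arc.
\end{compactenum}
If both arcs of an edge carry flow in the second program, then $\Delta v_e$ is both non-negative and non-positive, so both slopes are zero. We cancel such flows and assume that at most one arc of each edge is used.

\begin{lemma}\label{lem:direction}
For all small $\epsilon>0$, the flow $\vec x+\epsilon\Delta\vec x$ is an equilibrium for $\lambda+\epsilon$ with certificate $\vec v+\epsilon\Delta\vec v$.
\end{lemma}
\begin{proof}
If $\Delta x_e>0$, then $v_e=l_e^+(x_e)$, and $\Delta v_e$ is $\Delta x_e$ times the slope to the right of $x_e$. So the pair stays compatible. The case $\Delta x_e<0$ is symmetric. If $\Delta x_e=0$, then $v_e=l_e^+(x_e)$ implies $\Delta v_e\le0$, and $v_e=l_e^-(x_e)$ implies $\Delta v_e\ge0$.
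\end{proof}

\subparagraph{The Next Breakpoint}
It is not enough to extend the two lines of Lemma~\ref{lem:direction} until they stop being compatible. Since neither flows nor certificates are unique, this can happen long before the next breakpoint. We therefore allow corrections to both.

An edge is \emph{flexible} if $\Delta v_e=0$ and $v_e$ is the cost on a flat segment. We denote this segment by $I_e$; it contains $x_e$. All other edges are \emph{rigid}. For a rigid edge with $\Delta x_e\ne0$, let $I_e$ be the segment that $x_e+\epsilon\Delta x_e$ enters. Its slope is positive. For small $\epsilon>0$, the flow values compatible with $v_e+\epsilon\Delta v_e$ are exactly the points of $I_e$ if $e$ is flexible, and only $x_e+\epsilon\Delta x_e$ if $e$ is rigid. Consider the following conditions on $\theta\ge0$.
\begin{compactitem}
\item[(S)] We have $x_e+\theta\Delta x_e\in I_e$ for every rigid edge with $\Delta x_e\ne0$.
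\item[(P)] There is a circulation $\vec z$ with $z_e=0$ for rigid edges and $x_e+\theta\Delta x_e+z_e\in I_e$ for flexible edges.
\item[(D)] There is a tension $\vec\zeta$ with $\zeta_e=0$ if $\Delta x_e\ne0$, and with $v_e+\theta\Delta v_e+\zeta_e$ compatible with $x_e$ if $\Delta x_e=0$.
\end{compactitem}
Each condition holds on a closed interval that contains all small $\theta\ge0$. Let $\theta^*>0$ be the supremum of the $\theta$ that satisfy all three. We compute it with $m$ divisions for (S) and two applications of Theorem~\ref{thm:ratio}.

\begin{lemma}\label{lem:step}
\leavevmode
\begin{compactenum}[(i)]
\item If $0<\theta\le\theta^*$ is finite and $\vec z$ is as in (P), then the line from $\vec x$ to $\vec x+\theta\Delta\vec x+\vec z$ is a piece on $[\lambda,\lambda+\theta]$.
\item Every piece on an interval $[\lambda,\lambda+\theta]$ has slope $\Delta x_e$ on every rigid edge and satisfies $\theta\le\theta^*$.
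\end{compactenum}
In particular, $\lambda+\theta^*$ is the next breakpoint.
\end{lemma}
\begin{proof}
(i) Let $\vec\zeta$ be as in (D). The product $z_e\zeta_e$ can be non-zero only for a flexible edge with $\Delta x_e=0$. For such an edge, the pairs $(x_e,v_e+\zeta_e)$ and $(x_e+z_e,v_e)$ are compatible, so $z_e\zeta_e\le0$ by monotonicity. Since $\vec z^\top\vec\zeta=0$, all products vanish.

We claim that $\vec v+\theta\Delta\vec v+\vec\zeta$ certifies $\vec x+\theta\Delta\vec x+\vec z$. For rigid edges this follows from (S) or (D). For flexible edges with $\zeta_e=0$ it follows from (P). For the remaining edges we have $\Delta x_e=z_e=0$, and it follows from (D). The same argument applies to every $t\in[0,\theta]$, because $(t/\theta)\vec z$ satisfies (P) for $t$. Along the line, every edge flow is constant or stays in $I_e$.

(ii) Write the piece as $\bar{\vec x}(t)$ for the demand $\lambda+t$. For small $\epsilon>0$, the equilibrium $\bar{\vec x}(\epsilon)$ is compatible with the certificate of Lemma~\ref{lem:direction}. Hence $\bar x_e(\epsilon)=x_e+\epsilon\Delta x_e$ for rigid edges, and $\bar x_e(\epsilon)\in I_e$ for flexible edges. Each $\bar x_e$ is affine and stays in one segment, so these statements extend to all of $[0,\theta]$. This proves the claim about the slopes and shows that $\theta$ satisfies (S) and (P).

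Now fix $t\in(0,\theta)$ and a certificate $\bar{\vec v}$ of $\bar{\vec x}(t)$. We show that $\vec\zeta=\bar{\vec v}-\vec v-t\Delta\vec v$ satisfies (D) for $t$. For a rigid edge with $\Delta x_e\ne0$, the flow $\bar x_e(t)$ is interior to $I_e$, so $\zeta_e=0$. For a rigid edge with $\Delta x_e=0$ we have $\bar x_e(t)=x_e$, so (D) holds. It also holds for flexible edges with $\zeta_e=0$.

Let $e$ be flexible with $\zeta_e\ne0$. Then $\bar x_e(t)$ is the lower end of $I_e$ if $\zeta_e<0$ and the upper end if $\zeta_e>0$. As $t$ is an interior point, $\bar x_e$ is constant. For small $\epsilon$, the circulation $\vec z=\bar{\vec x}(\epsilon)-\vec x-\epsilon\Delta\vec x$ therefore satisfies $z_e\zeta_e\ge0$, because $x_e+\epsilon\Delta x_e\in I_e$. On all other edges $z_e\zeta_e=0$. Orthogonality now gives $z_e=0$ for all small $\epsilon$. Thus $\Delta x_e=0$ and $x_e=\bar x_e(t)$, and (D) holds for $e$. Letting $t\uparrow\theta$ proves (ii).

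The last statement follows from Lemma~\ref{lem:breakpoints}.
\end{proof}

If $\theta^*$ is finite, we fix the values $x_e+\theta^*\Delta x_e$ on the rigid edges and compute the least common denominator $q$ of these values and $\lambda+\theta^*$. By (P) and Lemma~\ref{lem:feasible}, we can complete them to a flow for $\lambda+\theta^*$ whose value on each flexible edge lies in $I_e$ and is a multiple of $1/q$. We output this flow and repeat the main loop with it.

If $\theta^*=\infty$, then the polyhedron of pairs $(\theta,\vec z)$ in (P) has a recession direction $(1,\vec z')$. This means that $\vec z'$ is a circulation that vanishes on rigid edges, and that for flexible edges $\Delta x_e+z'_e$ is non-negative if $I_e$ is bounded below and non-positive if $I_e$ is bounded above. We find $\vec z'$ by Lemma~\ref{lem:feasible}, output the last slope $\Delta\vec x+\vec z'$, and stop.

\subparagraph{Termination and Time Complexity}
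It remains to check that all numbers in an iteration are as short as the two breakpoints at its ends allow.

\begin{theorem}\label{thm:main}
The algorithm solves \textsc{Parametrized Wardrop Equilibria} with the least possible number $K$ of pieces. The flow that it outputs for $\lambda_i$ has size $\bigO(L+B_i+\log m)$. After the input has been read, the $i$-th piece takes time $(m(L+B_{i-1}+B_i))^{1+o(1)}$, and the total time is
\[
\sum_{i=0}^{K}\bigl(m\,(L+B_i)\bigr)^{1+o(1)} .
\]
\end{theorem}
\begin{proof}
Correctness and the number of pieces follow from Lemmas~\ref{lem:breakpoints} and~\ref{lem:step}. Consider the iteration from $\lambda_{i-1}$ to a finite $\lambda_i$. The new value of a rigid edge is a kink or is interior to a segment of positive slope. Indeed, if it were interior to a flat segment, then $\Delta x_e=0$, and Lemma~\ref{lem:direction} would make the edge flexible. Kinks are integers with at most $L$ bits, and a value in the interior of a segment of positive slope is shared by all equilibria for $\lambda_i$. Hence $\lambda_i$ and the rigid values together have size at most $B_i+L$. By Lemma~\ref{lem:feasible}, the new flow has size $\bigO(L+B_i+\log m)$.

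Put $P=L+B_{i-1}+B_i+\log m$. The residual network has data of size $\bigO(P)$, so the first program takes time $(mP)^{1+o(1)}$. In the second program, an arc with positive slope and positive flow belongs to a rigid edge. On rigid edges, $\Delta x_e$ is the difference of the new and the old flow divided by $\lambda_i-\lambda_{i-1}$. So the common part of the optimal solutions has size $\bigO(P)$. If $\lambda_i=\infty$, this follows from Lemma~\ref{lem:step}(ii) and the definition of $B_K$.

Theorem~\ref{thm:exact} thus returns $\Delta\vec x$ and $\Delta\vec v$ of size $\bigO(P)$ in time $(mP)^{1+o(1)}$. The same time suffices for (S), (P), (D) and the final application of Lemma~\ref{lem:feasible}. Only the segments at $x_e$ are inspected, and we keep a pointer to them. If $\lambda_K$ is finite, the last test for infeasibility takes time $(m(L+B_K))^{1+o(1)}$.
\end{proof}

\section{Quadratic Flows with Long Numbers}\label{sec:quadratic}

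We first approximate quadratic flows to $P$ digits and then deduce Theorem~\ref{thm:exact}. A \emph{normalized instance} consists of closed intervals $J_e$ with $0\in J_e\subseteq[-1,1]$ and functions $F_e(\xi)=\frac12a_e\xi^2+c_e\xi$ with $0\le a_e\le1$ and $|c_e|\le1$. The data are binary fractions. A circulation is \emph{feasible} if it lies in $\prod_eJ_e$. Its \emph{gap} is the amount by which $F=\sum_eF_e$ exceeds the minimum over all feasible circulations.

\begin{theorem}\label{thm:approx}
For a normalized instance and a \emph{precision} $P\ge\log(256m)$, a feasible circulation with entries in $2^{-4P}\Z$ and gap at most $2^{-P}$ can be computed in time $(mP)^{1+o(1)}$.
\end{theorem}

The algorithm is recursive. In recursive calls, $m$ keeps denoting the number of edges of the original instance; the estimates use it only as an upper bound.

\subparagraph{Rounding and Low Precision}
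We call $2^{-4P}\Z$ the \emph{grid} and first round all data towards zero onto it. This changes $F$ by at most $\frac32m2^{-4P}$. Rounding down the coefficients in a conformal decomposition turns any feasible circulation into a feasible grid circulation. As each $F_e$ is $2$-Lipschitz on $[-1,1]$, this costs at most $2m^22^{-4P}$. It therefore suffices to find a grid circulation with gap at most $2^{-P-1}$ in the rounded instance.

Let $\vec x$ be a feasible grid circulation. Every edge has two arcs, indicated by a sign $\pm$. The \emph{residual capacity} $\kappa$ of an arc is the distance from $x_e$ to the corresponding end of $J_e$, and its cost is $f(\xi)=F_e(x_e\pm\xi)-F_e(x_e)$ for $0\le\xi\le\kappa$. Arcs with $\kappa=0$ are ignored.

\begin{lemma}\label{lem:base}
The task of Theorem~\ref{thm:approx} can be solved in time $m^{1+o(1)}P^{\bigO(1)}$.
\end{lemma}
\begin{proof}
Let $\hat f\ge f$ interpolate $f$ linearly at $0$, at $\kappa$ and at the powers of two in $[2^{-4P},\kappa]$. For a grid point $\xi\in(0,\kappa]$, there is an interpolation point $t\in[\xi/2,\xi]$. Convexity gives $\hat f(\xi/2)\le(\xi/2)f(t)/t\le f(\xi)/2$. So augmenting $\vec x$ by a minimum cost circulation for the costs $\hat f$ removes at least half of the difference in value between $\vec x$ and the best grid circulation. This is a linear problem with $\bigO(mP)$ arcs and $\bigO(P)$-bit data, and Theorem~\ref{thm:blackbox} solves it on the grid. Starting from $\vec 0$, we need $\bigO(P)$ repetitions.
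\end{proof}

\subparagraph{Localization}
For high precision, we fix an integer $p$ with $\log(256m)\le p\le P$ and put $R=2^p$. We work in \emph{stages}. A stage receives a feasible grid circulation $\vec x$ with gap at most $g$, where $g\in[2^{-P},4m]$ is a power of two, and returns one with gap at most $g/R$. It first replaces the costs by functions that are not much larger than the gap.

\begin{lemma}\label{lem:local}
With one application of Lemma~\ref{lem:feasible} and almost-linear further work, one can compute intervals $J'_e$ with $0\in J'_e\subseteq J_e-x_e$ and convex quadratic functions $h_e$, all given by binary fractions with $\bigO(P)$ bits, such that
\begin{compactenum}[(i)]
\item $H(\vec d):=\sum_eh_e(d_e)=F(\vec x+\vec d)-F(\vec x)$ for every circulation $\vec d$;
\item $\vec x^*-\vec x\in\prod_eJ'_e$ for every optimal $\vec x^*$;
\item $|h_e|\le gR$ on $J'_e$.
\end{compactenum}
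\end{lemma}
\begin{proof}
For every arc, let $u$ be the largest power of two with $u\le\kappa$ and $a_eu^2\le g$. Give the arc the length $w=(f(u)+g)/u$. Suppose that a directed cycle has negative length, and let $\varphi$ be the smallest $u$ on it. By convexity,
\[
\sum f(\varphi)\le\varphi\sum\frac{f(u)}{u}=\varphi\sum w-g\sum\frac{\varphi}{u}<-g ,
\]
where the sums run over the cycle. For the two arcs of a single edge this contradicts convexity. For any other cycle it contradicts the bound on the gap. So Lemma~\ref{lem:feasible} yields a tension $\vec v$ with $\pm v_e\le w$ for all arcs. The functions $h_e(\xi)=F_e(x_e+\xi)-F_e(x_e)-v_e\xi$ satisfy (i).

For $0\le\xi\le\kappa$ we have
\[
h_e(\pm\xi)\ge f(\xi)-w\xi=\tfrac12a_e\xi^2-\bigl(\tfrac12a_eu+g/u\bigr)\xi .
\]
If $\kappa<2u$, this is at least $-3g$. Otherwise $a_eu^2>g/4$, and it is at least $-(\frac12a_eu^2+g)^2/(2a_eu^2)\ge-5g$. Since $H(\vec x^*-\vec x)\le0$, it follows that $h_e(x^*_e-x_e)\le5mg$ for every edge.

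For every arc, find by binary search the largest power of two $t\le\kappa$ with $h_e(\pm t)\le5mg$, and let $J'_e$ extend to distance $\min\{\kappa,2t\}$ in the direction of the arc. We have $t\ge2^{-\bigO(P)}$, because the coefficients of $h_e$ are at most $2^{\bigO(P)}$ in absolute value. Convexity gives (ii). As $h_e$ is quadratic with $h_e(0)=0$, we have $h_e(\pm2t)=6h_e(\pm t)-8h_e(\pm t/2)\le70mg\le gR$. This gives (iii).
\end{proof}

\subparagraph{The Sweep}
Put $M=gR$. We now minimize $H$ over the circulations in $\prod_eJ'_e$, which we call \emph{admissible}. The lengths of the intervals may differ by a factor $2^{\Theta(P)}$. We insert the edges in order of decreasing scale and reoptimize only those whose scale is close to the current one.

Let $\varphi_j=R^{1-j}$. The digraph $D_j$ contains the forward arc of $e$ if $\varphi_j\in J'_e$, and the backward arc if $-\varphi_j\in J'_e$. Let $E_j$ be the set of edges that have an arc inside a strongly connected component of $D_j$. These sets increase with $j$, and they are empty for $j\le0$. They have two properties.
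\begin{compactenum}[(a)]
\item Every admissible circulation $\vec d$ satisfies $|d_e|\le m\varphi_j$ for $e\notin E_j$. Indeed, in a conformal decomposition of $\vec d$, a cycle with coefficient at least $\varphi_j$ is a directed cycle of $D_j$. Likewise, for some $j=\bigO(P/p)$ every admissible circulation is supported on $E_j$.
\item For $e\in E_j$, we have $|h'_e|\le8M/\varphi_j$ and $h''_e\le16M/\varphi_j^2$ on $J'_e$. This is Markov's inequality for a quadratic function that is bounded by $M$ on an interval of length at least $\varphi_j$.
\end{compactenum}
Let $H_j^*$ be the minimum of $H$ over the admissible circulations supported on $E_j$.

\begin{lemma}\label{lem:sweep}
Let $\vec d$ be an admissible circulation supported on $E_{j-1}$ with $H(\vec d)\le H^*_{j-1}+\eta$. By solving one normalized instance on the edges $E_j\setminus E_{j-8}$ with precision $10p$, one obtains an admissible circulation $\vec d'$ supported on $E_j$ with $H(\vec d')\le H^*_j+\eta+3MR^{-3}$.
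\end{lemma}
\begin{proof}
We first show that a short step suffices. Let $\vec d^*$ attain $H_j^*$, and decompose $\vec d^*-\vec d$ conformally. Let $\vec\alpha$ be the sum of the terms that meet $E_j\setminus E_{j-1}$, and let $\vec\beta$ be the sum of the others. By (a), every term of $\vec\alpha$ has a coefficient of at most $m\varphi_{j-1}$. Hence $\|\vec\alpha\|_\infty\le\Lambda:=R^3\varphi_j$. Both $\vec d+\vec\alpha$ and $\vec d+\vec\beta$ are admissible, and the latter is supported on $E_{j-1}$. Since $\alpha_e\beta_e\ge0$ for every edge, convexity gives
\begin{equation}\label{eq:exchange}
H(\vec d+\vec\alpha)\le H(\vec d^*)+H(\vec d)-H(\vec d+\vec\beta)\le H_j^*+\eta .
\end{equation}

Next, contract $E_{j-8}$ in the graph $(V,E_j)$. Give every remaining edge the interval $(J'_e-d_e)\cap[-\Lambda,\Lambda]$ and the cost $\xi\mapsto h_e(d_e+\xi)-h_e(d_e)$. By (b), this instance is normalized after dividing flows by $\Lambda$ and costs by $MR^7$. Solving it with precision $10p$ gives a vector $\vec\delta$ whose cost is within $MR^{-3}$ of the optimum. We extend $\vec\delta$ by zeros. The restriction of $\vec\alpha$ is feasible for the contracted instance. By (b) for $E_{j-8}$, the contracted edges contribute at most $m\cdot8M\Lambda/\varphi_{j-8}\le MR^{-4}$ in absolute value to $H(\vec d+\vec\alpha)-H(\vec d)$. Therefore
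\begin{equation}\label{eq:window}
H(\vec d+\vec\delta)\le H(\vec d+\vec\alpha)+2MR^{-3}.
\end{equation}

Finally, we restore flow conservation. The total excess of $\vec\delta$ is at most $m\Lambda$, and the imbalances sum to zero in each strongly connected component of $D_{j-8}$. In each component, route the excesses to a root along an in-tree of $D_{j-8}$, and from there to the deficits along an out-tree. This gives a vector $\vec w$ supported on $E_{j-8}$ such that $\vec\delta+\vec w$ is a circulation. It uses only arcs of $D_{j-8}$ and satisfies $|w_e|\le2m\Lambda\le\mu\varphi_{j-8}$, where $\mu=R^{-4}$. Hence $\vec w':=(1-\mu)\vec w/\mu$ lies in $\prod_eJ'_e$. The circulation
\[
\vec d'=(1-\mu)(\vec d+\vec\delta+\vec w)=(1-\mu)(\vec d+\vec\delta)+\mu\vec w'
\]
is a convex combination of two points of $\prod_eJ'_e$, so it is admissible. By convexity and $|H|\le mM$,
\[
H(\vec d')\le H(\vec d+\vec\delta)+2\mu mM\le H(\vec d+\vec\delta)+MR^{-3}.
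\]
Together with~\eqref{eq:exchange} and~\eqref{eq:window}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In a stage, we start with $\vec d=\vec 0$ and apply Lemma~\ref{lem:sweep} for each $j$ with $E_j\ne E_{j-1}$. There are at most $m$ such indices, so the final $\vec x+\vec d$ has gap at most $3mMR^{-3}\le g/(2R)$. There are also only $\bigO(P/p)$ such indices, and each lengthens the numbers by $\bigO(p)$ bits. So all numbers in the stage have $\bigO(P)$ bits.

By Lemma~\ref{lem:feasible}, we round $\vec x+\vec d$ to a grid circulation in which every entry is rounded up or down. It is feasible, and the rounding costs at most $2m2^{-4P}\le g/(2R)$. This completes the stage. Starting with $\vec x=\vec 0$ and $g\in[2m,4m]$, we reach a gap of at most $2^{-P-1}$ after $\bigO(P/p)$ stages. In each stage, every edge belongs to at most eight recursive calls.

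Let $N=mP$ for the original instance, and let $r=2^{\lceil\sqrt{\log N}\rceil}$. We may assume that $N$ is large. Consider a call with $m'$ edges and precision $P'$, with isolated vertices removed. If $P'\le r\log(256m)$, we use Lemma~\ref{lem:base}. This takes time $m'N^{o(1)}$, since $P'=N^{o(1)}$. Otherwise we choose $p=\lceil P'/r\rceil$. Then there are $\bigO(r)$ stages with $\bigO(r)$ indices $j$ each, so the work outside the recursive calls is $m'P'N^{o(1)}$. The recursive calls have precision at most $20P'/r$ and $\bigO(rm')$ edges in total.

Thus the sum of the products $m'P'$ grows by at most a constant factor from one level of the recursion to the next. The depth is $\bigO(\log N/\log r)=\bigO(\sqrt{\log N})$. The total time is $N\cdot2^{\bigO(\sqrt{\log N})}\cdot N^{o(1)}=N^{1+o(1)}$.
\end{proof}

\subparagraph{Exact Solutions}
We now recover an exact solution from an approximation whose precision is proportional to the size of that solution.

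\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Canceling a directed cycle does not increase the objective, so we may restrict~\eqref{eq:qp} to $f_e\le\|\vec y\|_1$. Lemma~\ref{lem:feasible} detects infeasibility or finds an integer flow within these bounds. After subtracting this flow and scaling by powers of two, we have a normalized instance. By Theorem~\ref{thm:approx}, we can therefore solve~\eqref{eq:qp} up to an additive error $2^{-Q}$ in time $(m(P+Q))^{1+o(1)}$.

First let $\vec a=\vec 0$, and compute a flow $\vec f$ with error at most $1/(2m)$. There is an integer optimal tension $\vec v$ for the dual program, and the error equals $\sum_e(c_e-v_e)f_e$. Hence every edge in $T=\{e:f_e>1/(2m)\}$ satisfies $c_e=v_e$. If no edge of $T$ enters a vertex set $S$, then $\sum_{u\in S}y_u\le1/2$, and so this sum is at most $0$. This is the cut condition for the existence of a feasible flow supported on $T$. Lemma~\ref{lem:feasible} finds an integer one, and it is optimal. A second application of the lemma finds the potentials.

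In general, a feasible $\vec f$ exceeds the value of an optimal $\vec f^*$ by at least $\frac12\sum_ea_e(f_e-f_e^*)^2$. In particular, the entries $f_e^*$ with $a_e>0$ are unique. Start with $Q=P+\lceil\log m\rceil+4$, and compute a flow with error at most $2^{-5Q}$. Then $|f_e-f_e^*|<2^{-2Q-1}$ whenever $a_e>0$. For these edges, use continued fractions to find the non-negative fraction with denominator below $2^Q$ that is this close to $f_e$; there is at most one. Check that all these fractions exist and that their least common denominator is below $2^Q$, aborting as soon as it becomes too large.

Fix these values, and solve the linear problem that remains on the edges with $a_e=0$ as above. Then use Lemma~\ref{lem:feasible} to search for the potentials required by the theorem. If they exist, they prove that the flow is optimal. If any step fails, double $Q$ and repeat. An attempt takes time $(mQ)^{1+o(1)}$, and it succeeds at the latest when $Q\ge B$.
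\end{proof}

The standard transformation that removes capacities produces an acyclic graph. So the case $\vec a=\vec 0$ solves every minimum cost flow problem with $P$-bit capacities, demands and costs in time $(mP)^{1+o(1)}$.

\section{Step Lengths}\label{sec:ratio}

We prove Theorem~\ref{thm:ratio} by the same kind of recursion, treating circulations and tensions together.

\subparagraph{Reduction to a Ratio}
We may assume that the system has the form $\vec z\le\vec w+\theta\vec t$ with finite integer vectors $\vec w,\vec t$. For tensions, replace every edge by two antiparallel edges, one for each bound, and delete those with an infinite bound. For circulations, use two oppositely oriented edges in series, and contract those with an infinite bound. Let $m$ be the new number of edges, and assume $P\ge\log(256m)$.

Let $U=W^\perp$. Its non-negative vectors are generated by its \emph{positive circuits}, which are the directed cycles or the minimal directed cuts. Call a vector $\vec b$ \emph{valid} if some $\vec z\in W$ satisfies $\vec z\le\vec b$. By Farkas' lemma, this holds if and only if $\vec b^\top\vec\chi\ge0$ for all positive circuits $\vec\chi$. For valid $\vec b$, Lemma~\ref{lem:feasible} provides a \emph{slack} $\vec b-\vec z\ge\vec 0$. It has the same inner product as $\vec b$ with every vector of $U$.

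The number that we seek is
\[
\theta^*=\min\bigl\{\vec w^\top\vec\chi/(-\vec t^\top\vec\chi):\vec\chi\text{ a positive circuit},\ \vec t^\top\vec\chi<0\bigr\},
\]
where the minimum of the empty set is $\infty$. It is either $0$ or at least $\epsilon=1/(m2^P)$, and testing $\vec w+\epsilon\vec t$ for validity tells which. In the second case, let $\vec\alpha$ and $\vec\sigma$ be slacks of $\vec w+\epsilon\vec t$ and $\vec w$, scaled to integers by the same factor. Define
\[
\rho(\vec\alpha,\vec\sigma)=\min\Bigl\{\frac{\vec\alpha^\top\vec\chi}{\vec\sigma^\top\vec\chi}:\vec\chi\in U,\ \vec\chi\ge\vec 0,\ \vec\sigma^\top\vec\chi>0\Bigr\}.
\]
If this minimum is finite, it is attained at a positive circuit. It equals $1-\epsilon/\theta^*$ if $\theta^*$ is finite, and it is at least $1$ otherwise. So it suffices to compute $\rho(\vec\alpha,\vec\sigma)$ exactly for non-negative integer vectors with $\bigO(P)$ bits per entry. From now on, $P$ denotes the bit length of these vectors, which we call the precision.

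\subparagraph{Windows}
Let $R=2^p$ with $\log(256m)\le p\le P$. Since the data are now non-negative, a rough estimate of $\rho$ depends only on their leading digits.

\begin{lemma}\label{lem:windows}
Suppose that $\rho=\rho(\vec\alpha,\vec\sigma)\le1/2$. One can construct $\bigO(P/p)$ instances of precision $4p$, each in almost-linear time, such that every edge occurs in at most five of them and the least of their values lies in $[\rho,\rho+1/R]$.
\end{lemma}
\begin{proof}
Call an edge \emph{$j$-light} if $\alpha_e,\sigma_e\le R^j$. Let $E_j$ be the union of the supports of the positive circuits that consist of $j$-light edges. These sets increase with $j\in\Z$. If $U$ is the space of circulations, then $E_j$ consists of the edges on directed cycles of the $j$-light subgraph. If $U$ is the space of tensions, then $E_j$ consists of the $j$-light edges that lie on no directed cycle after all other edges are contracted. In both cases, $E_j$ is found by computing strongly connected components.

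For $0\le j\le\lceil P/p\rceil$, let $U_j$ consist of the restrictions to $E_j\setminus E_{j-5}$ of the vectors of $U$ that are supported on $E_j$. This is the space of circulations, or of tensions, of a minor of the graph. With $q=R^{j-3}$, give the edges of the minor the data
\[
\hat\alpha_e=\lceil\alpha_e/q\rceil+1,\qquad\hat\sigma_e=\lfloor\sigma_e/q\rfloor .
\]
These numbers have at most $4p$ bits. Let $\rho_j$ be the value of this instance.

We first show that $\rho_j\ge\rho$. Let $\hat{\vec\chi}$ be a positive circuit of $U_j$ that attains $\rho_j$. It is the restriction of a circuit of $U$ supported on $E_j$. For every edge of $E_{j-5}$ on which this circuit is negative, add a positive circuit within $E_{j-5}$ through that edge. The result is a vector $\vec\chi\ge\vec 0$ in $U$ that restricts to $\hat{\vec\chi}$ and has entries at most $m+1$. The edges of $E_{j-5}$ contribute at most $m(m+1)R^{j-5}\le q$ to $\vec\alpha^\top\vec\chi$. Hence $\vec\alpha^\top\vec\chi\le q\,\hat{\vec\alpha}^\top\hat{\vec\chi}$ and $\vec\sigma^\top\vec\chi\ge q\,\hat{\vec\sigma}^\top\hat{\vec\chi}>0$, so $\rho\le\rho_j$.

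Conversely, let $\vec\chi$ be a positive circuit that attains $\rho$, and let $j\ge0$ be minimal such that all its edges are $j$-light. Then $\vec\chi$ is supported on $E_j$. Since $\vec\alpha^\top\vec\chi\le\vec\sigma^\top\vec\chi$, the number $S=\vec\sigma^\top\vec\chi$ exceeds $R^{j-1}$. The restriction $\hat{\vec\chi}\in U_j$ satisfies
\[
q\,\hat{\vec\alpha}^\top\hat{\vec\chi}\le\rho S+2mq,\qquad q\,\hat{\vec\sigma}^\top\hat{\vec\chi}\ge S-mq .
\]
With $\gamma=mq/S\le1/(256R)$, we obtain $\rho_j\le(\rho+2\gamma)/(1-\gamma)\le\rho+1/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The vector $\vec\alpha-\theta\vec\sigma$ is valid if and only if $\theta\le\rho=\rho(\vec\alpha,\vec\sigma)$. If $\rho$ is finite, it is a quotient of integers below $2^{2P}$. One test at $\theta=2^{2P}$ therefore decides whether $\rho=\infty$. Otherwise, continued fractions recover $\rho$ from an enclosing interval of length $2^{-4P}$. For low precision, we find such an interval by bisection with $\bigO(P)$ applications of Lemma~\ref{lem:feasible}.

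For high precision, we shrink the interval in stages. Suppose that $\rho\in[\theta,\theta+\eta]$, where $\eta$ is a power of two and $\theta$ is a binary fraction. Let $\vec\alpha'$ and $\vec\sigma'$ be slacks of $\vec\alpha-\theta\vec\sigma$ and $\vec\alpha-(\theta-\eta)\vec\sigma$, scaled to integers by the same factor. They have $\bigO(P)$ bits per entry. A vector of ratio $\tau$ with respect to $(\vec\alpha,\vec\sigma)$ has ratio $(\tau-\theta)/(\tau-\theta+\eta)$ with respect to $(\vec\alpha',\vec\sigma')$. A vector with $\vec\sigma^\top\vec\chi=0$ has new ratio $1$ or none at all. Hence
\[
\rho':=\rho(\vec\alpha',\vec\sigma')=\frac{\rho-\theta}{\rho-\theta+\eta}\le\frac12,
\qquad\text{that is,}\qquad
\rho=\theta+\eta\,\frac{\rho'}{1-\rho'} .
\]
We solve the instances of Lemma~\ref{lem:windows} for $(\vec\alpha',\vec\sigma')$ recursively. This confines $\rho'$ to a subinterval of $[0,1/2]$ of length at most $1/R$, and thus $\rho$ to an interval of length at most $4\eta/R$. Rounding its lower end down to a multiple of $4\eta/R$ gives the next interval, of length $8\eta/R$.

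So $\bigO(P/p)$ stages suffice. In each of them, every edge belongs to at most five recursive calls of precision $4p$. We choose $r$, $p$ and the threshold for low precision as in the proof of Theorem~\ref{thm:approx}. The same count of levels gives the time $(mP)^{1+o(1)}$.
\end{proof}

\section{Multiple commodities}\label{sec:multi}

In a directed network, commodities with a common source or a common sink can be merged into one demand vector $\vec y$. Theorem~\ref{thm:main} then computes their total edge flows.

We do not know how to extend the theorem to two arbitrary commodities, and an extension would have consequences far beyond traffic networks. Let every edge have cost zero up to its capacity. Then one piece covers all feasible demands, and its endpoint $\lambda_{\max}$ is the value of the maximum concurrent flow. Computing this single breakpoint thus decides the feasibility of two-commodity flows. General linear programs reduce to this problem~\cite{itai}, and under mild assumptions on their coefficients they do so in nearly linear time~\cite{dkz}.

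\appendix
\section{Networks with Large Output}\label{app:large}

We show that the bound of Theorem~\ref{thm:main} is attained by the length of the output. Let $k\ge3$ and $K\ge2$. Choose $L$ such that $3K\le2^{L-1}$ and there are distinct primes $p_1,\dots,p_k$ in $[2^{L-1},2^L)$.

The network has three vertices $s,u,t$ and $m=k+2$ directed edges. There are $k$ edges from $s$ to $u$ with the costs $p_j\xi$. There are two edges from $u$ to $t$ with the costs $\xi$ and $g(\xi)$. Here $g$ is continuous with $g(0)=0$, and its slope alternates between $1$ and $2$ at the kinks $1,\dots,K-1$.

The equilibrium for the $s$-$t$-demand $\lambda$ is unique. If the last edge carries flow $\xi$, then $\lambda=\xi+g(\xi)$. So the flow changes its slope at the integers $\lambda_i=i+g(i)\le3K$ for $0<i<K$. Put $A=\prod_jp_j$ and $S=\sum_jA/p_j$. The flow on the $j$-th edge from $s$ to $u$ is $\lambda(A/p_j)/S$, so $B_i=\bigO(kL)$. No $p_j$ divides $S$. In lowest terms, each of these $k$ flows at $\lambda_i$ therefore has a denominator of at least $S/\lambda_i\ge2^{(k-2)(L-1)}$. Writing the equilibrium for $\lambda_i$ as a list of fractions thus takes $\Omega(m^2L)=\Omega(m(L+B_i))$ bits.

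\end{document}
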